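# Higher cohomology operations and the unstable Adams filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the filtration and the differentials of the unstable Adams spectral sequence with arbitrary higher cohomology operations. For operations defined by diagrams, the filtration of a class is exactly the least length of an operation detecting it, for all spaces and all coefficient rings. For mod $p$ operations defined by Postnikov towers, and classes in dimension $k$ of a $(c-1)$-connected space, the corresponding statement holds with an additive error less than $L=\lfloor (k-1)/(c-1)\rfloor$. At every prime we construct examples with error at least $L-11\sqrt L$, so this bound is asymptotically optimal. The same bounds hold for the lengths of differentials.

## Introduction

The Adams spectral sequence [A] organizes the higher cohomology operations of stable homotopy theory, and Maunder [Mau] identified its differentials with such operations. For the unstable spectral sequence of Bousfield and Kan [BK], Basu, Blanc and Sen attach two sequences of higher operations to each CW resolution of $H^*(Y;\mathbb F_p)$. They prove that these compute the differentials and the filtration [BBS, Theorems B and C]. Related descriptions of differentials have since been given for spectra [BG] and in general $\infty$-categories [BM].

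The operations of [BBS] are read off from a resolution of $Y$. This leaves the question of whether some other operation, of lower order, can detect the same class. We show that the answer depends on how order is measured, and we determine asymptotically how much can be gained.

**0.1. Two ways of measuring an operation.** Let $R$ be a commutative ring and $T_sY$ the $s$-th stage of the Bousfield–Kan tower of $Y$. The *filtration* $\operatorname{fil}(\gamma)$ of $\gamma\in\pi_kY$ is the least $s$ such that $\gamma$ is nonzero in $\pi_kT_sY$. We regard a map $f:Y\to P$ as an operation with universal example $P$. It *detects* $\gamma$ if $f_*\gamma\ne0$.

(a) The operation has *length* $n$ if $P$ is the homotopy limit of a diagram of $R$-GEMs indexed by a simplicial set of dimension at most $n$. This is the point of view of Toda brackets. The $n$-th operation of [BBS, Theorem C] comes from the $n$-th partial totalization of a cosimplicial space whose terms are $R$-GEMs, so it has length $n$.

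(b) A map $P\to B$ is an *$r$-stage tower* if it is a composite of $r$ maps, each the homotopy fibre of a map to an $R$-GEM. The operation has *order* $r$ if $P\to *$ is an $r$-stage tower. This is the classical point of view. We write $\operatorname{ord}(\gamma)$ for the least order of an operation detecting $\gamma$.

Thus an ordinary cohomology class has length $0$ and order $1$.

For differentials, let $x\in E_1^{n,n+k}$ have image $\bar x\in\pi_kT_nY$. Let $\operatorname{len}(x)$ be the least $r$ such that $\bar x$ does not lift to $\pi_kT_{n+r}Y$. This is the length of the first nonzero differential on $x$. Let $\operatorname{ord}(x)$ be the least $r$ such that $Y\to T_nY$ factors through some $r$-stage tower $P\to T_nY$ to which $\bar x$ does not lift. Any of these invariants may be infinite.

**0.2. Main results.** In Section 2 we extend the characterization of the filtration in [BBS, Theorem C] to all operations of type (a), with no hypothesis on the space or the ring.

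**Theorem A.** *For every commutative ring $R$ and every space $Y$, each operation of length $n$ on $Y$ extends over $T_nY$. Hence $\operatorname{fil}(\gamma)$ is the least length of an operation detecting $\gamma$.*

See Theorem 2.1.

Now let $R=\mathbb F_p$. In Section 3 we treat all operations of type (b).

**Theorem B.** *Let $Y$ be $(c-1)$-connected, let $k\ge c\ge2$, and put $L=\lfloor (k-1)/(c-1)\rfloor$. For $\gamma\in\pi_kY$ and $x\in E_1^{n,n+k}$,*
$$\operatorname{ord}(\gamma)\le \operatorname{fil}(\gamma)+1\le \operatorname{ord}(\gamma)+L-1,$$
$$\operatorname{ord}(x)\le \operatorname{len}(x)\le \operatorname{ord}(x)+L-1.$$

See Corollary 3.6.

The error does not depend on the order, and it vanishes in the stable range $L=1$. One might expect it always to vanish. In Sections 4 and 5 we show that almost all of it can occur.

**Theorem C.** *For every prime $p$, every $L\ge100$, and arbitrarily large $c$, there are a $(c-1)$-connected space $P$ and a class $\gamma\in\pi_kP$, with $\lfloor (k-1)/(c-1)\rfloor=L$, such that*
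$$\operatorname{ord}(\gamma)\le 6\sqrt L\qquad\text{and}\qquad \operatorname{fil}(\gamma)\ge L-5\sqrt L .$$
*The group $\bigoplus_i\pi_iP$ is a finite $p$-group. The mapping cone of $\gamma$ has a class $x\in E_1^{0,k+1}$, with the same value of $L$, such that $\operatorname{ord}(x)\le6\sqrt L$ and $\operatorname{len}(x)\ge L-5\sqrt L$.*

See Theorem 5.5.

Theorem A is a finite-stage form of the description of $R$-completion as a homotopy limit in [BK, XI, §10]. The universal operations of type (b) form the tower of Dror–Dwyer and Dror Farjoun [DD, DF]; see also [CDFS, §5]. Theorems B and C compare the speed of that tower with the speed of the Bousfield–Kan tower. The examples were suggested by the calculation of Igusa and Orr [IO], in which homology classes of free nilpotent groups persist through many steps of the lower central series.

**0.3. Notation.** Spaces and maps are pointed, except for the auxiliary polyhedra of Section 4. Diagrams are homotopy coherent, and all limits, colimits, fibres and quotients are homotopy ones. An $R$-GEM is the infinite loop space of an $HR$-module, and $RY=\Omega^\infty(HR\wedge Y)$. We identify chain complexes with the corresponding spectra.

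## 1. Background

**1.1. The Bousfield–Kan tower.** We have $T_sY=\operatorname{Tot}_s(R^{\bullet+1}Y)$ and $T_{-1}Y=*$. Equivalently, $T_sY$ is the limit of the punctured $(s+1)$-cube obtained by iterating the unit $\mathrm{Id}\to R$ (see [BH, §3]). Thus $Y\to T_sY$ is an operation of length $s$, and
$$T_{s+1}Y\simeq T_sY\times_{T_sRY}RY .$$

The codegeneracies are linear, so $T_sY\to T_{s-1}Y$ is a base change of a map of simplicial $R$-modules. It is therefore a $1$-stage tower. The group $\pi_k$ of its fibre is $E_1^{s,s+k}$, a natural subgroup of $\widetilde H_{s+k}(R^sY;R)$. If $Y$ is simply connected, so is $T_sY$ [BK, I, §6].

**1.2. Lemma.** *If $\mu:RY\to Y$ is a retraction of the unit, then $T_{s+1}Y\to T_sY$ factors through $Y$ as a map under $Y$, naturally in $(Y,\mu)$.*

*Proof.* The maps $\mathrm{id}$, $T_s\mu$ and $\mu$ send the diagram $T_sY\to T_sRY\leftarrow RY$ to the diagram $T_sY=T_sY\leftarrow Y$. The latter has limit $Y$. ∎

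This applies to every $R$-GEM. It applies to $RY$ naturally in $Y$.

**1.3. The universal tower.** Fix $n\ge-1$. Following [DD, DF], define functors under $\mathrm{Id}$ by
$$U_0=T_n,\qquad \Theta_i=R(U_{i-1}/\mathrm{Id}),\qquad U_i=\operatorname{fib}(U_{i-1}\to\Theta_i).$$

**1.4. Lemma.** *If $Y\to T_nY$ factors through an $r$-stage tower $P\to T_nY$, there is a map $U_rY\to P$ under $Y$ and over $T_nY$.*

*Proof.* Write $P=\operatorname{fib}(P'\to W)$ with $W$ an $R$-GEM, and choose $U_{r-1}Y\to P'$ by induction. The map $Y\to P$ gives a nullhomotopy of $Y\to W$, and hence a map $U_{r-1}Y/Y\to W$. This extends over $\Theta_rY$. Now take fibres. ∎

**1.5. Cubes and calculus.** We use the following results of Goodwillie. Write $\mathsf P_\ell F$ for the $\ell$-excisive approximation of $F$ and $\mathsf D_\ell F=\operatorname{fib}(\mathsf P_\ell F\to\mathsf P_{\ell-1}F)$. Both constructions preserve finite limits. An *$I$-face* of a cube is a subcube whose set of directions is $I$.

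(a) [G2, Theorems 2.5 and 2.6] Let $a$ be an increasing function on the nonempty sets of directions of a $d$-cube. If every $I$-face is $a(I)$-cocartesian, the cube is $\min(1-d+\sum a(I_\alpha))$-cartesian. If every $I$-face is $a(I)$-cartesian, it is $\min(d-1+\sum a(I_\alpha))$-cocartesian. The minima run over the partitions $\{I_\alpha\}$ of the set of directions.

(b) [G3, Proposition 1.4, iterated] Suppose $F$ takes every strongly cocartesian $(L+1)$-cube whose initial maps are $k_t$-connected, with all $k_t\ge2$, to a $(\sum k_t-b)$-cartesian cube. Then $FY\to\mathsf P_LFY$ is $((L+1)c-b)$-connected whenever $Y$ is $(c-1)$-connected and $c\ge2$.

(c) [G3, §§3 and 5] If $F$ takes values in spectra and preserves filtered colimits, then $\mathsf D_\ell F(Y)\simeq(\partial_\ell\wedge Y^{\wedge\ell})_{h\Sigma_\ell}$ for a spectrum $\partial_\ell$ with a $\Sigma_\ell$-action.

We need these results only on simply connected spaces. To apply (b) literally, precompose $F$ with the simply connected cover, which preserves the cubes in question.

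## 2. Operations defined by diagrams

**2.1. Theorem.** *Let $W$ be a diagram of $R$-GEMs indexed by a simplicial set $I$ of dimension at most $n$. Every map $Y\to\lim W$ extends over $T_nY$. Consequently, two maps $X\to Y$ become homotopic in $T_nY$ if and only if no operation of length $n$ distinguishes them.*

*Proof.* A cone $Y\to W$ induces a cone $T_nY\to T_nW$. So it suffices to construct a map of diagrams $T_nW\to W$ under $W$. We construct such a map $\rho_r:T_rW\to W$ over the $r$-skeleton of $I$, by induction on $r$.

For $r=0$, choose retractions $RW(i)\to W(i)$. Given $\rho_{r-1}$, consider a nondegenerate $r$-simplex with first vertex $i$ and last vertex $i'$. Extending $\rho_{r-1}$ from its boundary amounts to extending over the disc a certain map
$$S^{r-1}\longrightarrow \operatorname{map}_{W(i)/}\bigl(T_{r-1}W(i),W(i')\bigr).$$
Precompose $\rho_{r-1}$ with $T_rW\to T_{r-1}W$. By Lemma 1.2, the obstruction then factors through the contractible space $\operatorname{map}_{W(i)/}(W(i),W(i'))$. So the precomposed map extends over all $r$-simplices, giving $\rho_r$.

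The last assertion follows because $Y\to T_nY$ itself has length $n$. ∎

**2.2. Remark.** A $2$-stage tower over a point is a pullback of $R$-GEMs, which is a limit over a graph. Hence $\operatorname{ord}(\gamma)=\operatorname{fil}(\gamma)+1$ whenever $\operatorname{ord}(\gamma)\le2$.

## 3. Operations defined by towers

From now on $R=\mathbb F_p$. We first estimate the convergence of the Taylor tower of $\Theta_i$, uniformly in $i$. The method is Dundas's higher Hurewicz theorem [Du, §2] (see also [BH]), with weights added.

**3.1. Definition.** Give each direction $t$ of a cube a weight $k_t\ge1$. Put $\kappa(I)=\sum_{t\in I}k_t$ and $\kappa'(I)=\kappa(I)-|I|$. A cube of simply connected spaces is *uniform* if, for all $I\neq\emptyset$, every $I$-face has $\kappa(I)$-connected total cofibre.

By 1.5(a), it is equivalent to require that every such face have $\kappa'(I)$-connected total fibre. (When all these total fibres are connected, so are the limits of the punctured faces. The condition then says that each $I$-face is $(\kappa'(I)+1)$-cartesian.) We regard a map of cubes as a cube whose new direction has weight $1$.

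**3.2. Lemma.** *Let $\mathcal X\to\mathcal V$ be uniform. Put $\mathcal C=\mathcal V/\mathcal X$ and $\mathcal V'=\operatorname{fib}(\mathcal V\to R\mathcal C)$. Then each $I$-face of $R\mathcal C$ has $(\kappa'(I)+1)$-connected total fibre, and $\mathcal X\to\mathcal V'$ is uniform.*

*Proof.* Fix an $I$-face of $\mathcal X$, where $I$ may be empty, and restrict all cubes to it. Write $\kappa=\kappa(I)$ and $\kappa'=\kappa'(I)$.

The total cofibre $C$ of $\mathcal C$ is $(\kappa+1)$-connected. The total fibre of $R\mathcal C$ is $\Omega^\infty\Sigma^{-|I|}(HR\wedge C)$, which proves the first assertion. It follows that $\mathcal V'$ has $\kappa'$-connected total fibre. Its spaces are simply connected, because $H_2(\mathcal V;\mathbb Z)\to H_2(\mathcal C;\mathbb F_p)$ is onto at each vertex.

It remains to show that $\mathcal X\to\mathcal V'$ has $\kappa'$-connected total fibre. Factor it through $\mathcal F=\operatorname{fib}(\mathcal V\to\mathcal C)$, and consider the pushout squares of cubes
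$$\begin{matrix}\mathcal X&\to&\mathcal V\\ \downarrow&&\downarrow\\ *&\to&\mathcal C\end{matrix}\qquad\qquad\begin{matrix}\Sigma^i\mathcal C&\to&*\\ \downarrow&&\downarrow\\ *&\to&\Sigma^{i+1}\mathcal C .\end{matrix}$$
By inspection of total cofibres, the first is uniform with new weights $1,1$, and the second is uniform with new weights $i+2,i+2$.

The first square shows that $\mathcal X\to\mathcal F$ has $\kappa'$-connected total fibre. The second shows that $\Omega^i\Sigma^i\mathcal C\to\Omega^{i+1}\Sigma^{i+1}\mathcal C$ has $(\kappa'+i+2)$-connected total fibre. Since the fibre of $\mathbb S\to H\mathbb F_p$ is connective, $\Omega^\infty\Sigma^\infty\mathcal C\to R\mathcal C$ has $(\kappa'+1)$-connected total fibre. The same therefore holds for $\mathcal C\to R\mathcal C$.

The fibre of $\mathcal F\to\mathcal V'$ is $\Omega\operatorname{fib}(\mathcal C\to R\mathcal C)$. So this map also has $\kappa'$-connected total fibre, as required. ∎

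**3.3. Proposition.** *If $Y$ is $(c-1)$-connected, $c\ge2$, then $\Theta_iY\to\mathsf P_L\Theta_iY$ is $((L+1)(c-1)+2)$-connected.*

*Proof.* If $\mathcal X$ is uniform, so is $\mathcal X\to *$. By Lemma 3.2, so is $\mathcal X\to\Omega R\Sigma\mathcal X\simeq R\mathcal X$. Iterating $n+1$ times gives a large uniform cube.

The total fibre of $\mathcal X\to T_n\mathcal X$ over an $I$-face is the total fibre of the large cube in the directions $I$ and all the new directions. The total fibre of an $I$-face of $T_n\mathcal X$ is built by finitely many fibrations from total fibres in the directions $I$ and some of the new directions. All of these are $\kappa'(I)$-connected, so $\mathcal X\to T_n\mathcal X$ is uniform. By Lemma 3.2, each $\mathcal X\to U_i\mathcal X$ is uniform.

A strongly cocartesian $(L+1)$-cube of simply connected spaces with $k_t$-connected initial maps is uniform for the weights $k_t$. By Lemma 3.2, its image under $\Theta_i$ is $(\sum k_t-(L-1))$-cartesian. Apply 1.5(b). ∎

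Call a functor $F$ *split* if $FY\to F(RY)$ has a natural retraction.

**3.4. Lemma.** *Each $\mathsf D_\ell\Theta_i$ is split. If $F$ is split, then every natural map $\phi:T_s/\mathrm{Id}\to F$ becomes null on $T_{s+1}/\mathrm{Id}$.*

*Proof.* Apply 1.5(c) to $\Sigma^\infty(U_{i-1}/\mathrm{Id})$ and smash with $HR$. This gives
$$\mathsf D_\ell\Theta_i(Y)\simeq\Omega^\infty\bigl(\partial_\ell\wedge(HR\wedge Y)^{\wedge_{HR}\,\ell}\bigr)_{h\Sigma_\ell},$$
which is a functor of the $HR$-module $HR\wedge Y$. The counit of the adjunction between spaces and $HR$-modules is a natural retraction of $HR\wedge Y\to HR\wedge RY$. So $\mathsf D_\ell\Theta_i$ is split.

For the second assertion, $\phi_Y$ is the composite
$$T_sY/Y\to T_sRY/RY\xrightarrow{\phi}F(RY)\to FY .$$
By Lemma 1.2, the map $T_{s+1}RY/RY\to T_sRY/RY$ is naturally null. ∎

The functor $\mathsf P_LU_r$ is built over $\mathsf P_LT_n$ from $rL$ split layers. We arrange these in a rectangle and lift through a whole diagonal at each step, so that $r+L-1$ steps suffice.

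**3.5. Theorem.** *Let $n\ge-1$ and $r,L\ge1$. For simply connected $Y$ there are natural maps*
$$U_rY\longrightarrow FY\longleftarrow T_{n+r+L-1}Y$$
*under $Y$ and over $T_nY$. If $Y$ is $(c-1)$-connected, the left map is $((L+1)(c-1)+1)$-connected.*

*Proof.* For $0\le i\le r$ and $0\le\ell\le L$, put
$$F_{i,\ell}=T_n\times_{\mathsf P_\ell T_n}\mathsf P_\ell U_i,\qquad F=F_{r,L}.$$
Then $F_{0,\ell}=F_{i,0}=T_n$ and $F_{i,\ell}=\operatorname{fib}(F_{i-1,\ell}\to\mathsf P_\ell\Theta_i)$. The connectivity of $U_iY\to F_{i,L}Y$ follows from Proposition 3.3 by induction on $i$.

Let $S_e$ be the limit of those $F_{i,\ell}$ with $i+\ell\le e$. Thus $S_1=T_n$ and $S_{r+L}=F$. For $i,\ell\ge1$, the limit of the terms strictly below $F_{i,\ell}$ is
$$M_{i,\ell}=F_{i-1,\ell}\times_{F_{i-1,\ell-1}}F_{i,\ell-1}=\operatorname{fib}(F_{i-1,\ell}\to\mathsf P_{\ell-1}\Theta_i).$$
Hence $F_{i,\ell}=\operatorname{fib}(M_{i,\ell}\to\mathsf D_\ell\Theta_i)$, and
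$$S_e=\operatorname{fib}\Bigl(S_{e-1}\to\prod_{i+\ell=e,\ i,\ell\ge1}\mathsf D_\ell\Theta_i\Bigr).$$

Suppose we are given $T_s\to S_{e-1}$ under $\mathrm{Id}$. The obstruction to lifting it to $S_e$ under $\mathrm{Id}$ is a map from $T_s/\mathrm{Id}$ to this product. By Lemma 3.4, the obstruction vanishes on $T_{s+1}/\mathrm{Id}$. Start from $T_n=S_1$ and lift $r+L-1$ times. ∎

**3.6. Corollary.** *The inequalities of Theorem B hold.*

*Proof.* The left inequalities hold because $T_{n+r}Y\to T_nY$ is an $r$-stage tower.

Since $k\le(L+1)(c-1)$, the map $\pi_kU_rY\to\pi_kFY$ is an isomorphism. Take $n=-1$, and suppose an operation of order $r$ detects $\gamma$. By Lemma 1.4, $\gamma$ is nonzero in $U_rY$. It is therefore nonzero in $FY$, and so in $T_{r+L-2}Y$.

Now take $n\ge0$. If $\bar x$ lifts to $T_{n+r+L-1}Y$, then it lifts to $FY$, and so to $U_rY$. By Lemma 1.4, it lifts to every $r$-stage tower over $T_nY$ through which $Y\to T_nY$ factors. ∎

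## 4. A family of cyclic quivers

Our examples come from loops made of about $w$ arrows. A class in cyclic cohomology will detect a family of such loops using only products of at most $w/(j+1)$ arrows. The Adams spectral sequence will need almost $w$ stages to detect it.

**4.1. Parameters.** Fix integers $j\ge1$ and $w>14j+12$. Put
$$s=w-14j-12,\qquad v=2j+3,\qquad \Lambda=\mathbb Z/p^v,\qquad q=p^w .$$
Let $g$ be any positive multiple of $q$, and put $D=wg$ and $k=2D+2j$.

Let $B=S^{2j+1}/C_q$ be the lens space and $\xi$ its standard flat Hermitian line bundle. With $e=c_1(\xi)$, there is a class $\beta\in H_{2j}(B;\mathbb Z/q)$ such that $\langle e^j,\beta\rangle=1$.

Rescale the unit circles of $\xi$ to have length $D$. Since $q$ divides $D$, we can mark $D$ equally spaced points on each circle, compatibly with parallel transport. Triangulate $B$ so finely that every closed edge path with at most $3w$ edges is nullhomotopic.

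**4.2. The category $\mathscr C$.** Its set of objects $X$ consists of the pairs $(u,\theta)$, with $u$ a vertex of $B$ and $\theta$ a marked point over $u$. Identities have *duration* $0$. For each integer $\tau\ge g$ there is at most one morphism $(u,\theta)\to(u',\theta')$ of duration $\tau$. It exists when some edge path from $u$ to $u'$, with at most $\tau/g$ edges, transports $\theta+\tau$ to $\theta'$. Composition adds durations.

Let $K$ be the simplicial complex whose simplices are the sets $\{x_0,\dots,x_r\}$ occurring in a loop $x_0\to\dots\to x_r\to x_0$ of non-identity morphisms of total duration $D$.

Let $B'\supset B$ be the flag complex on the vertices of $B$ in which two vertices are joined when their edge distance is at most $w$. By the choice of triangulation, transport along paths of at most $w$ edges extends $\xi$ to a flat bundle on $B'$. Pull it back along the simplicial projection $K\to B'$.

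The vertices of a simplex of $K$ now lie on one circle, and the durations in the loop are the gaps between consecutive vertices. In particular the $x_i$ are distinct, and the simplex determines the loop up to cyclic permutation. Let $K'\subset K$ be the subcomplex of simplices having a gap greater than $D/(j+1)$.

The next lemma uses the trigonometric moment curve, as in [HM].

**4.3. Lemma.** *There is a class $z\in H^{2j}(K,K';\mathbb Z)$ whose image in $H^{2j}(K;\mathbb Z)$ is $j!\,c_1(\xi)^j$.*

*Proof.* The bundle $\xi\oplus\xi^2\oplus\dots\oplus\xi^j$ has Euler class $j!\,c_1(\xi)^j$. Regard each vertex $x_i$ as a unit vector of $\xi$, and define a section over $K$ by
$$\sum t_ix_i\longmapsto\Bigl(\sum t_ix_i^{\otimes m}\Bigr)_{1\le m\le j}.$$
It suffices to show that this section has no zero on $K'$, since we may then pull back the Thom class.

A zero is a finitely supported probability measure $\mu$ on $\mathbb R/2\pi$ whose Fourier coefficients of orders $1,\dots,j$ vanish. Put $\alpha=\pi/(j+1)$ and
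$$h(\theta)=\frac{1+\cos(j+1)\theta}{\cos\theta-\cos\alpha}.$$
This is a trigonometric polynomial of degree $j$. It vanishes at the $j+1$ odd multiples of $\alpha$, which are equally spaced, so its mean is zero. Hence $\int h(\theta-\theta_0)\,d\mu=0$ for all $\theta_0$.

Outside $[-\alpha,\alpha]$, the function $h$ is negative except at finitely many points. If the support of $\mu$ had a gap greater than $2\alpha$, a suitable $\theta_0$ would make the integral negative. ∎

Let $\mathcal Q$ be the poset, under inclusion, of the sets $Q\subset X$ which lie over a single simplex of $B$, have all gaps at least $g$, and satisfy
$$|Q|\ge w-12(j+1)=s+2j .$$
These sets are simplices of $K$, so $|\mathcal Q|$ is a subcomplex of the barycentric subdivision of $K$.

**4.4. Lemma.** *There is a map $f:B\to|\mathcal Q|$ with $f^*\xi\cong\xi$.*

*Proof.* Order the vertices $u$ of $B$, and choose a marked point $\varphi_u$ over each. Over a closed simplex with barycentric coordinates $t_u$, identify all the circles and put
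$$h_u(b,\theta)=(2j+2)D\,t_u(b)-2g-\operatorname{dist}(\theta,\varphi_u).$$
Choose a continuous $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,g/2]$ and to $1$ on $[g,\infty)$. For $x=(u,\theta)$, with $u$ in the simplex and $\theta\in\varphi_u+g\mathbb Z$, put
$$f_x(b)=\chi\Bigl(\min\bigl(\{h_u(b,\theta)\}\cup\{-h_{u'}(b,\theta):u'>u\}\bigr)\Bigr),$$
where $u'$ runs over the vertices of the simplex. For other $x$ put $f_x(b)=0$. If $t_u(b)=0$ then $h_u\le-2g$, so these definitions agree on common faces.

We claim that $Q_t(b)=\{x:f_x(b)>t\}$ belongs to $\mathcal Q$ for $0\le t<1$. Two of its points over the same vertex are at distance at least $g$. For points $(u,\theta)$ and $(u',\theta')$ with $u<u'$, we have $h_{u'}(b,\theta)<-g/2$ and $h_{u'}(b,\theta')>g/2$. So their distance exceeds $g$.

To count points, remove from the circle all $\theta$ at which some $|h_u|<g$. This removes at most $4(j+1)$ open arcs, of total length at most $8(j+1)g$. On each remaining component the $h_u$ have constant signs. At least one is positive, since some $t_u\ge1/(2j+2)$. Let $u$ be the largest vertex for which $h_u$ is positive on the component. All points of $\varphi_u+g\mathbb Z$ in the component then give $f_x=1$. A component of length $\lambda$ contains at least $\lambda/g-1$ such points. The total is at least $w-12(j+1)$, which proves the claim.

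The sets $Q_t(b)$ form a chain. Define $f(b)$ by giving $Q$ the barycentric coordinate equal to the length of $\{t:Q_t(b)=Q\}$. This is continuous in $b$. The composite $B\to|\mathcal Q|\subset K\to B'$ carries each simplex of $B$ into itself, so it is homotopic to the inclusion. ∎

**4.5. Groups and the Chern character.** Let $\Pi$ be a subcategory of $\mathscr C$ containing all objects, or the result of setting an ideal of non-identity morphisms of such a subcategory equal to zero. Let
$$A(\Pi)=\bigvee_a\Sigma^\infty S^{2\tau(a)}$$
be its category algebra over the sphere spectrum. Here $a$ runs over the nonzero morphisms, and $\tau(a)$ is the duration. The product is given by composition and by concatenation of smash powers of $S^2$.

Let $\mathfrak m(\Pi)$ be the ideal spanned by the non-identities, and let $G(\Pi)=1+\Omega^\infty\mathfrak m(\Pi)$ be the fibre of $GL_1A(\Pi)\to GL_1(\mathbb S^X)$. Define $G_\Lambda(\Pi)$ in the same way from $H\Lambda\wedge A(\Pi)$. Their classifying spaces are $2g$-connected.

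The ring $H\mathbb Z\wedge A(\Pi)$ is the graded algebra $\mathbb Z[\Pi]$, with $|a|=2\tau(a)$ and zero differential. Its cyclic bicomplex splits by duration. In positive duration it may be formed from the augmentation ideal, with tensor products over the separable subalgebra $\mathbb Z^X$ [Lo, §§1.2 and 2.2].

In duration $D$, row $r$ then has as basis the loops $(a_0,\dots,a_r)$ of that duration. These all have internal degree $2D$, and there are none for $r\ge w$. By 4.2 the cyclic group permutes them freely, so the rows of the periodic bicomplex are exact. Periodic cyclic homology therefore vanishes in this duration. The negative cyclic complex is thus naturally equivalent to $\Sigma^{2D+1}C^\lambda(\Pi)$, where $C^\lambda(\Pi)$ is Connes' complex of these loops modulo signed cyclic permutation.

Composing two consecutive morphisms deletes a vertex of the loop. So $C^\lambda(\mathscr C)$ is the oriented chain complex $C_*(K)$. Let $\bar{\mathscr C}$ be obtained by setting all morphisms of duration greater than $D/(j+1)$ equal to zero. Then $C^\lambda(\bar{\mathscr C})=C_*(K,K')$.

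There is a natural Chern character from algebraic $K$-theory to negative cyclic homology, lifting the Dennis trace [G1; Lo, §11.4]. Restricting it to units and projecting to duration $D$ gives a natural map
$$\operatorname{ch}:\Sigma^\infty BG(\Pi)\longrightarrow\Sigma^{2D+1}C^\lambda(\Pi).$$
There is a compatible map for $G_\Lambda(\Pi)$, with coefficients in $\Lambda$.

**4.6. Definition.** Put $N=BG_\Lambda(\bar{\mathscr C})$. Let $P$ be the fibre of
$$\zeta=z\circ\operatorname{ch}:N\to K(\Lambda,k+1).$$

**4.7. Lemma.** *The space $P$ is $2g$-connected, $\bigoplus_i\pi_iP$ is a finite $p$-group, and $\pi_kP=\Lambda$. Moreover, $P$ is an $m$-stage tower over a point, where*
$$m=\lfloor w/(j+1)\rfloor+4j+5 .$$

*Proof.* The homotopy groups of $N$ are finite $p$-groups in degrees between $2g+1$ and $D+1<k$. This gives the first assertions.

Put $n=\lfloor w/(j+1)\rfloor$. Let $I_r\subset\Lambda[\bar{\mathscr C}]$ be spanned by the elements $p^ia$, where $a$ is not an identity and $i+\lfloor\tau(a)/g\rfloor\ge r$. Then $I_1$ is the augmentation ideal, $I_{n+v}=0$, and
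$$pI_r+I_1I_r+I_rI_1\subset I_{r+1}.$$
Pass to simplicial rings by the Dold–Kan construction. The map $1+I_1/I_{r+1}\to1+I_1/I_r$ is a central extension by a simplicial $\mathbb F_p$-module. Hence $N$ is an $(n+v-1)$-stage tower. Filtering $\Lambda$ by powers of $p$ shows that $P\to N$ is a $v$-stage tower. Finally, $n+2v-1=m$. ∎

## 5. Classes of low order and high filtration

**5.1. Supports.** For $Q\in\mathcal Q$, let $E=E(Q)$ be the set of *arrows* from each point of $Q$ to the next, with duration equal to the gap. They generate a subcategory $\mathscr C_Q$, which is free on a cyclic quiver. For $J\subseteq E$, let $\mathscr C_{Q,J}$ be the subcategory generated by $J$. It is also the quotient of $\mathscr C_Q$ obtained by setting the other arrows equal to zero.

Write $G_Q$ and $G_{Q,J}$ for the corresponding groups. In the manner of Volodin's construction in $K$-theory, put
$$Y_Q=\operatorname*{colim}_{J\subsetneq E}BG_{Q,J},\qquad Z_Q=BG_Q/Y_Q .$$
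An inclusion $Q\subset Q'$ subdivides arrows and takes proper sets of arrows to proper sets. So these are functors on $\mathcal Q$.

The retractions onto $BG_{Q,J}$ give self-maps $\varepsilon_J$ of $BG_Q$ and of $Y_Q$, with $\varepsilon_E=\mathrm{id}$ and $\varepsilon_J\varepsilon_{J'}\simeq\varepsilon_{J\cap J'}$. By Möbius inversion, any abelian group $H$ attached to either space by a homotopy functor splits as $\bigoplus_JH^{[J]}$. On $H^{[J]}$, the map $\varepsilon_{J'}$ acts as the identity if $J\subseteq J'$ and as zero otherwise. We say that $H^{[J]}$ has *support* $J$. A product of classes with supports $J$ and $J'$ has support $J\cup J'$.

The diagram $J\mapsto\widetilde H_*BG_{Q,J}$ is a sum of diagrams, each constant above one subset and zero elsewhere. So its higher colimits vanish, and
$$\widetilde H_*Y_Q=\bigoplus_{J\ne E}(\widetilde H_*BG_Q)^{[J]},\qquad \widetilde H_*Z_Q=(H_*BG_Q)^{[E]} .$$
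Let $d(J)$ be twice the total duration of $J$, so that $d(E)=2D$.

**5.2. Lemma.** *Take coefficients in any prime field.*

(a) *If $J\ne E$, then $(H_*BG_Q)^{[J]}$ vanishes below degree $d(J)+|J|$.*

(b) *In degrees at most $2D+2g$, the group $(H_*BG_Q)^{[E]}$ is one-dimensional. It is spanned by the sphere $S^{2D+1}\to BG_Q$ given by any endomorphism $\sigma$ of duration $D$ in $\mathscr C_Q$.*

*Proof.* We may assume $J\ne\emptyset$. As a space, $G_Q$ is the product of the spaces $\Omega^\infty\Sigma^\infty S^{2\tau(a)}$ over all nonempty paths $a$. Call a path an *arc* if it repeats no arrow.

Define the *excess* of a homology class of $G_Q$ with support $J$ to be its degree minus $d(J)$. It is non-negative. The following classes have excess at least $2g$:

- reduced classes of a factor whose path is not an arc;
- reduced classes of any factor above its fundamental class $\iota_a$;
- products of classes whose supports overlap.

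So in support $J$ and excess less than $2g$, the homology is concentrated in excess $0$. It has as basis the cross products $\iota_{a_1}\times\dots\times\iota_{a_r}$, indexed by the decompositions of $J$ into disjoint arcs.

The formula $(1+x)(1+y)=1+x+y+xy$ gives the Pontryagin product
$$\iota_a\iota_b=\iota_a\times\iota_b+\iota_{ab}$$
for disjoint arcs, where $\iota_{ab}=0$ if they are not composable. More generally, an ordered Pontryagin product of disjoint arcs is their cross product plus terms with fewer factors.

Let $\mathfrak n$ be the Lie algebra spanned by the nonempty paths, with $[a,b]=ab-ba$. Grade it by the number of occurrences of each arrow. By the Poincaré–Birkhoff–Witt theorem, the excess $0$ part of $(H_*G_Q)^{[J]}$ is the part of $U(\mathfrak n)$ of multidegree $J$, compatibly with products of disjoint supports.

Now consider the bar spectral sequence converging to $H_*BG_Q$. In support $J$ and internal degree less than $d(J)+2g$, its $E^2$-term lies in internal degree $d(J)$. There it is the Lie algebra homology of $\mathfrak n$ in multidegree $J$.

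The Chevalley–Eilenberg complex in this multidegree has as basis the decompositions of $J$ into arcs. Its differential is a signed sum of the ways of erasing one cut.

Suppose $J\ne E$. A decomposition is then an arbitrary set of cuts at the vertices where two arrows of $J$ meet. If there is such a vertex, erasing the cut there exhibits the complex as the cone of an isomorphism. Otherwise the complex has a single generator, in degree $|J|$. Since $|J|\le w<2g$, this proves (a).

If $J=E$, a decomposition is a nonempty set of cuts in $Q$. The same cancellation at a chosen vertex leaves only the single cut at that vertex, in degree $1$. This proves (b). ∎

Take colimits over $\mathcal Q$ to obtain a cofibre sequence
$$Y=\operatorname{colim}Y_Q\longrightarrow\widetilde Y=\operatorname{colim}BG_Q\longrightarrow Z=\operatorname{colim}Z_Q .$$

**5.3. Proposition.** *Let $M$ be a complex of dimension at most $k$. A map $M\to Y$ which is null in $\widetilde Y$ is null in $T_{s-1}Y$.*

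*Proof.* Put $\delta(J)=d(J)+|J|$. By Lemma 5.2(a), $(H^*Y_Q)^{[J]}$ vanishes below degree $\delta(J)$ for every $J$. This includes $J=E$, for which the group is zero.

This property passes from a simply connected space of finite type to its image under $R$. Indeed, by the Cartan–Serre calculation, the cohomology of the image is generated under products and Steenrod operations by a natural copy of the reduced cohomology of the space. Steenrod operations preserve supports, and $\delta(J\cup J')\le\delta(J)+\delta(J')$.

By 1.1, it follows that $E_1^{i,t}(Y_Q)^{[E]}=0$ for $t<2D+|Q|$. Since $|Q|\ge s+2j$, we obtain
$$(\pi_aT_{s-1}Y_Q)^{[E]}=0\qquad\text{for }a\le k .$$

Let $V_Q=\lim_{J\subsetneq E}T_{s-1}BG_{Q,J}$, the limit being taken along the retractions. On homotopy groups, this diagram is $J\mapsto\bigoplus_{J'\subseteq J}(\pi_*T_{s-1}Y_Q)^{[J']}$, with the projections as maps. Its higher limits vanish, so $\pi_*V_Q$ is the sum of the parts of proper support. Hence the composite
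$$T_{s-1}Y_Q\to T_{s-1}BG_Q\to V_Q$$
is $(k+1)$-connected.

These maps are natural in $Q$. To see this, let $Q\subset Q'$ and $J'\subsetneq E(Q')$. Let $J\subsetneq E(Q)$ consist of the arrows all of whose pieces lie in $J'$. Then $\mathscr C_Q\to\mathscr C_{Q',J'}$ factors uniquely through the quotient $\mathscr C_{Q,J}$. These factorizations define $V_Q\to V_{Q'}$ functorially.

Thus $\operatorname{colim}T_{s-1}Y_Q\to\operatorname{colim}V_Q$ is $(k+1)$-connected, and $Y\to\operatorname{colim}V_Q$ factors through $\widetilde Y$. The given map is therefore null in $\operatorname{colim}V_Q$, and hence in $\operatorname{colim}T_{s-1}Y_Q$. The map $Y\to T_{s-1}Y$ factors through the latter space. ∎

**5.4. Proposition.** *The class $\gamma=p^{j+3}j!\in\Lambda=\pi_kP$ is nonzero, and $\operatorname{fil}(\gamma)\ge s$.*

*Proof.* The $p$-adic valuation of $j!$ is less than $j$, and $v=2j+3$. So $\gamma\ne0$.

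We first compute the homology of $Z$. For $J\ne E$ we have $C^\lambda(\mathscr C_{Q,J})=0$, while $C^\lambda(\mathscr C_Q)$ is the chain complex of the simplex $\Delta^Q$. The Chern character therefore induces natural maps
$$H\mathbb Z\wedge Z_Q\longrightarrow\Sigma^{2D+1}C_*(\Delta^Q).$$

By Lemma 5.2(b) and finite type, the reduced integral homology of $Z_Q$ below degree $2D+2g$ is a single $\mathbb Z$, generated by the sphere given by $\sigma$. The Dennis trace sends a unit $u$ to $u^{-1}\otimes u$. So it sends this sphere to $\pm1\otimes\sigma$ in the normalized Hochschild complex. Up to sign, this is the image under Connes' operator of the generator $\sigma$ of $H_0C^\lambda(\mathscr C_Q)$. That operator is injective here, since $H_2C^\lambda(\mathscr C_Q)=0$. Hence the displayed map sends generator to generator, and its fibre is $(2D+2g)$-connective.

Passing to colimits, we see that $Z$ is $2D$-connected and that
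$$H\mathbb Z\wedge Z\longrightarrow\Sigma^{2D+1}C_*(|\mathcal Q|)$$
has $(2D+2g)$-connective fibre. So there is a class $\alpha\in H_{k+1}(Z;\mathbb Z/q)$ mapping to $f_*\beta$, with $f$ as in Lemma 4.4.

Under the identification $\operatorname{colim}C_*(\Delta^Q)\simeq C_*(|\mathcal Q|)$, the map to $C_*(K)$ is induced by the barycentric inclusion. Pull $z$ back along it to get $\bar\zeta\in H^{k+1}(Z;\Lambda)$. Lemmas 4.3 and 4.4 give
$$\langle\bar\zeta,\alpha\rangle=\pm\langle j!\,e^j,\beta\rangle=\pm j! .$$
The functors $\mathscr C_Q\to\bar{\mathscr C}$ give a map $\widetilde Y\to N$. By naturality of $\operatorname{ch}$, the classes $\zeta$ and $\bar\zeta$ agree on $\widetilde Y$. We obtain a map from the cofibre sequence $Y\to\widetilde Y\to Z$ to the fibre sequence $P\to N\to K(\Lambda,k+1)$.

Next we realize a multiple of $\alpha$ by a map. By [Mat, Theorem 1.3], for any connective spectrum, $p^{j+3}$ annihilates the $p$-primary part of the cokernel of the Hurewicz map in degree $2j$. Apply this to $\Sigma^{-2D-1}\Sigma^\infty Z\wedge\mathbb S/q$. It shows that $p^{j+3}\alpha$ is the Hurewicz image of a stable map $\Sigma M\to Z$, where
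$$M=S^{k-1}\cup_qe^k .$$
By the Freudenthal theorem, this stable map comes from a map $M\to\Omega Z$.

The space $Y$ is $2g$-connected and the map $Y\to\widetilde Y$ is $2D$-connected. By the Blakers–Massey theorem, $\operatorname{fib}(Y\to\widetilde Y)\to\Omega Z$ is $(2D+2g)$-connected. So our map lifts to $\operatorname{fib}(Y\to\widetilde Y)$.

The resulting composite $M\to Y\to P$ factors through $\operatorname{fib}(P\to N)=K(\Lambda,k)$, by the class
$$\langle\bar\zeta,p^{j+3}\alpha\rangle=\pm p^{j+3}j!\in H^k(M;\Lambda)=\Lambda .$$
It is therefore the pinch map $M\to S^k$ followed by $\pm\gamma$.

By Proposition 5.3, this composite is null in $T_{s-1}P$. So the image of $\gamma$ in $\pi_kT_{s-1}P$ is divisible by $q$. But $T_{s-1}P$ is an $s$-stage tower, so this group is annihilated by $p^s$, which divides $q$. The image of $\gamma$ is zero. ∎

**5.5. Theorem.** *With the parameters of 4.1, the class $\gamma\in\pi_kP$ satisfies*
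$$\operatorname{ord}(\gamma)\le m=\lfloor w/(j+1)\rfloor+4j+5,\qquad \operatorname{fil}(\gamma)\ge s=w-14j-12 .$$
*The space $P^+=P\cup_\gamma e^{k+1}$ has a class $x\in E_1^{0,k+1}$ with $\operatorname{ord}(x)\le m$ and $\operatorname{len}(x)\ge s$. In particular, Theorem C holds.*

*Proof.* The identity of $P$ detects $\gamma$. So the first assertion follows from Lemma 4.7 and Proposition 5.4.

A nullhomotopy of $\gamma$ in $T_{s-1}P$, together with the new cell, gives an element of $\pi_{k+1}T_{s-1}P^+$. Let $x\in H_{k+1}(P^+;\mathbb F_p)$ be its image in $\pi_{k+1}T_0P^+$. Then $\operatorname{len}(x)\ge s$, and $x$ has degree $1$ on the new cell.

Extend $P\to N$ over $P^+$, and let $u\in H^{k+1}(P^+;\Lambda)$ be the class of the new cell. The class $\zeta$ is trivialized on $P$, and the resulting relative class takes the value $\lambda=\pm\gamma\in\Lambda$ on that cell. So $\zeta=\lambda u$ on $P^+$. Hence $P^+$ maps to
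$$P'=\operatorname{fib}\bigl(\zeta-\lambda\iota:N\times K(\Lambda,k+1)\to K(\Lambda,k+1)\bigr),$$
where $\iota$ is the fundamental class of the second factor.

By the proof of Lemma 4.7, the reduction of $\iota$ modulo $p$ is an $m$-stage tower $P'\to K(\mathbb F_p,k+1)$. It is zero on $\pi_{k+1}$, because $\pi_{k+1}N=0$ and the annihilator of $\lambda\neq0$ lies in $p\Lambda$. Pull this tower back along the linear extension $T_0P^+\to K(\mathbb F_p,k+1)$ of $u \bmod p$. The unit $P^+\to T_0P^+$ lifts to the resulting tower, and $x$ does not. So $\operatorname{ord}(x)\le m$.

For Theorem C, take
$$w=L,\qquad j=\lfloor\sqrt{L/18}\rfloor,\qquad c=2g+1,$$
with $g$ as large as desired. Both $(k-1)/(c-1)$ and $k/(c-1)$ have integer part $L$. For $L\ge100$,
$$m\le\sqrt{18L}+4\sqrt{L/18}+5\le6\sqrt L,\qquad s\ge L-14\sqrt{L/18}-12\ge L-5\sqrt L>0 .$$
∎

**5.6. Remark.** For $L\ge100$, the largest possible value of $\operatorname{fil}(\gamma)+1-\operatorname{ord}(\gamma)$ lies between $L-11\sqrt L$ and $L-1$. We have not determined it exactly. Nor do we know whether the filtration is bounded by a function of the order and the prime alone. By Theorem C, such a function would have to grow at least quadratically in the order.
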